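\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\calg}{\mathcal{G}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}
\title[Subgroups of sharply $2$-transitive groups]{Subgroups of sharply
$2$-transitive groups of characteristic~$0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a group to embed into a sharply
$2$-transitive group of characteristic~$0$ without its non-trivial elements
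acquiring new fixed points. The larger group can be chosen simple. If new fixed
points are allowed, no universal conditions in a bounded number of variables
describe the groups that embed. As an application, every group without
involutions centralizes a translation in some sharply $2$-transitive group of
characteristic~$0$. This answers questions of Clausen--Tent and Andr\'e--Tent.
We also give an explicit non-split example of characteristic~$0$ inside
$P\Gamma L(2,\cc)$.
\end{abstract}

\maketitle

\section{Introduction}

A sharply $2$-transitive group is called \emph{split} if it has a non-trivial
abelian normal subgroup. All finite ones are split, and they were determined by
Zassenhaus~\cite{Z}. Non-split groups were found by Rips, Segev and
Tent~\cite{RST} in characteristic~$2$, by Rips and Tent~\cite{RT} in
characteristic~$0$, and by Amelio, Andr\'e and Tent~\cite{AAT} in large odd
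characteristic. A sharply $2$-transitive group has \emph{characteristic~$0$} if
its involutions have fixed points and its \emph{translations}, by which we mean
the products of two distinct involutions, have infinite order. The action is then
equivalent to the conjugation action on the involutions, see
\cite[Lemma~4.7]{T}.

Every group occurs as a subgroup in characteristic~$2$ \cite{RST}, but not in
characteristic~$0$. The main theorem of \cite{RT} gives six conditions on a group
$G$ which together guarantee an embedding into a non-split sharply $2$-transitive
group of characteristic~$0$. They were modified by Scherff and Tent~\cite{ST} and
relaxed by Andr\'e and Tent~\cite{AT}, who obtained simple groups. Andr\'e and
Guirardel~\cite{AG} reformulated the conditions of \cite{AT} and constructed
finitely generated examples. Each of these embedding theorems assumes that the
involutions of $G$ are conjugate and that, apart from a single $G$-orbit, every
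pair of distinct involutions lies in a maximal infinite dihedral subgroup. We
remove these assumptions and arrive at an equivalence.

As in \cite{RT}, for involutions $j$ and $s,t\neq j$ of $G$ we write $s\sim_j t$
if $(js)^m=(jt)^n$ for some non-zero integers $m,n$. The \emph{line} through $j$
and $s$ is the set
\[ \ell(j,s)=\{j\}\cup\{t\colon t\sim_j s\}. \]
(These lines can be smaller than those of \cite{CT}.) We call a subgroup $G$ of a
group $G'$ \emph{closed} if every involution of $G'$ which commutes with a
non-trivial element of $G$ lies in $G$. In other words, $G$ acts freely on the
involutions of $G'\setminus G$.

\begin{thm}\label{t:main}
A group $G$ is a closed subgroup of some sharply $2$-transitive group $\calg$ of
characteristic~$0$ if and only if it satisfies the following conditions:
\begin{enumerate}
\item every translation of $G$ has infinite order;
\item no non-trivial element of $G$ centralizes two distinct involutions;
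\item if $s\sim_j t$, then $\lan js,jt\ran$ is cyclic;
\item an element of $G$ which normalizes a line $\ell$ is a product of two
elements of $\ell$ or centralizes an element of $\ell$.
\end{enumerate}
In this case $\calg$ can be chosen simple and of cardinality
$\max(|G|,\aleph_0)$.
\end{thm}

We call a group \emph{admissible} if it satisfies (1)--(4). The hypotheses of
\cite{RT} and of \cite{AT,AG} imply admissibility, see Remark~\ref{r:compare}.
Conditions (1)--(3) hold in every subgroup of a sharply $2$-transitive group of
characteristic~$0$, closed or not, and (4) is often automatic:

\begin{cor}\label{c:balanced}
(i) Suppose that for no translation $u\in G$ are $u^m$ and $u^n$ conjugate with
$|m|\neq|n|$. Then $G$ embeds into a sharply $2$-transitive group of
characteristic~$0$ if and only if it satisfies $(1)$--$(3)$.

(ii) A hyperbolic group embeds into a sharply $2$-transitive group of
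characteristic~$0$ if and only if it satisfies $(1)$ and $(2)$.
\end{cor}

It is natural to expect that (1)--(3) always suffice. They do not, and this
cannot be repaired by adding conditions of the same kind:

\begin{thm}\label{t:optimal}
For every $n\geq1$ there is a finitely presented group which does not embed into
any sharply $2$-transitive group of characteristic~$0$, although each of its
$n$-generated subgroups does. Hence the subgroups of sharply $2$-transitive
groups of characteristic~$0$ are not axiomatized by any set of universal
sentences in a bounded number of variables.
\end{thm}

In odd characteristic the centralizer of a translation is abelian, and commuting
is transitive on the translations. The point-line geometry studied in
\cite{BN,CT} depends on this. Whether it remains true in characteristic~$0$ was
asked by Clausen and Tent \cite[Section~3]{CT} and by Andr\'e and Tent
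\cite[Section~1]{AT}, and is listed as open in \cite[Section~5]{T}. From
Theorem~\ref{t:main} we obtain a negative answer, and we determine the subgroups
of these centralizers:

\begin{thm}\label{t:centralizer}
A group $H$ embeds into the centralizer of a translation in some (simple) sharply
$2$-transitive group of characteristic~$0$ if and only if $H$ has no involution.
Moreover, there is a simple sharply $2$-transitive group of characteristic~$0$ in
which commuting is not transitive on the translations.
\end{thm}

The non-split groups of characteristic~$0$ mentioned so far are limits of
infinite sequences of extensions and quotients. Our last theorem gives one by a
formula, independently of Theorem~\ref{t:main}.

\begin{thm}\label{t:explicit}
The group $P\Gamma L(2,\cc)=PGL(2,\cc)\rtimes\Aut(\cc)$ contains a non-split
sharply $2$-transitive group of characteristic~$0$ all of whose involutions lie
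in $PGL(2,\cc)$.
\end{thm}

By contrast, linear sharply $2$-transitive groups of characteristic~$0$ split
\cite{GG,GMS}. In odd characteristic it even suffices that any three involutions
generate a linear group \cite{GMS}. Theorem~\ref{t:explicit} shows that this last
result does not extend to characteristic~$0$.

The induction step for Theorem~\ref{t:main} is the following proposition.

\begin{prop}\label{p:main}
Let $G$ be an admissible group with a subgroup $N_0\cong AGL(1,\qq)$, and let
$\ell$ be a line of $G$. Then $G$ is a closed subgroup of an admissible group
$G_1=\lan G,f\ran$ with $f\ell f^{-1}\subseteq N_0$.
\end{prop}

The plan of iterating HNN-extensions is that of \cite{RT}. Working in the
Bass--Serre tree, and obtaining simplicity by writing each element as a product
of two translations, follows \cite{AT,AG}. The difference is that we conjugate
the whole normalizer of a line into $AGL(1,\qq)$, rather than a maximal dihedral
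group, and that we allow infinite subgroups to fix unbounded parts of the tree.
Such subgroups cannot be avoided in Theorem~\ref{t:centralizer}.

Proposition~\ref{p:main} is proved in Sections~\ref{s:construction}
and~\ref{s:verification}. The first three theorems and the corollary are proved
in Section~\ref{s:proofs}, and Theorem~\ref{t:explicit} in
Section~\ref{s:explicit}. We do not settle the question, raised in \cite{RT,T},
whether a non-split group of characteristic~$0$ can be a point stabilizer in a
sharply $3$-transitive group.

\section{Preliminaries on involutions and lines}\label{s:prelim}

Groups act on the left throughout. Note that a group with at most one involution
is admissible, and that being a closed subgroup is a transitive relation. The
first lemma is well known, see for instance \cite{AT}.

\begin{lemma}\label{l:translation}
If $G$ satisfies $(1)$ and $(2)$, then no translation of $G$ centralizes an
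involution.
\end{lemma}
\begin{proof}
Let $a,b,s$ be involutions such that $ab$ centralizes $s$. Then $asa=bsb$, and
$ab$ centralizes this involution as well. If $a\neq b$, then $asa=bsb=s$ by (2).
Distinct involutions do not commute by (1), so $a=s=b$, a contradiction.
\end{proof}

We next put rational coordinates on a line. The \emph{slope} of the affine map
$y\mapsto\lambda y+c$ is $\lambda$.

\begin{lemma}\label{l:line}
Suppose that $G$ satisfies $(1)$--$(3)$. Let $\ell=\ell(j,s)$ be a line, let $N$
be its normalizer in $G$, and put $U=j\ell$.

(i) $U$ is a group isomorphic to a subgroup of $(\qq,+)$. It consists of the
products of two elements of $\ell$, and $\ell=\ell(k,l)$ for all distinct
$k,l\in\ell$.

(ii) We have $\ell\subseteq N$, and there are an injection $x\colon\ell\to\qq$
and an embedding $\varphi\colon N\to AGL(1,\qq)$ with
$x(gkg^{-1})=\varphi(g)(x(k))$ for $g\in N$, $k\in\ell$. If $\varphi(g)$ has
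slope $m/n$, then $gu^ng^{-1}=u^m$ for all $u\in U$.

(iii) If $\varphi(g)$ has slope $1$, then $g\in U$. If it has slope $-1$, then
$g\in\ell$. In particular, $\ell$ is the set of involutions of $N$.

(iv) Condition $(4)$ holds for $\ell$ if all slopes in $\varphi(N)$ are $\pm1$,
and also if $U\cong\qq$.

(v) The involutions of any subgroup $N_0\cong AGL(1,\qq)$ of $G$ form a line.
\end{lemma}
\begin{proof}
(i) Let $t,t'\in\ell\setminus\{j\}$. By (1) and (3) the group $\lan jt,jt'\ran$
is infinite cyclic, and it is inverted by $j$. If $u\neq1$ lies in this group,
then $ju$ is an involution with $ju\sim_j s$, so $u\in U$. Thus $U$ is a
torsion-free locally cyclic group inverted by $j$, and there is an embedding
$\iota\colon U\to\qq$. For $k=ju$ and $l=ju'$ in $\ell$ we have
$kl=u^{-1}u'\in U$. Any two non-trivial elements of $U$ have a common
non-trivial power, so $\ell\subseteq\ell(k,l)$ if $k\neq l$. In particular
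$j,s\in\ell(k,l)$, and the same argument gives the reverse inclusion.

(ii) We have $\ell=Uj$, so every element of $\ell$ normalizes $\ell$. Put
$x(uj)=\iota(u)/2$. By (i) an element $g\in N$ normalizes $U$, and hence acts on
$\iota(U)$ as multiplication by some $\lambda\in\qq^*$. Then
\[ x(gkg^{-1})=\lambda x(k)+x(gjg^{-1})\qquad\text{for all }k\in\ell. \]
An affine map is determined by two of its values, so this defines a homomorphism
$\varphi$ with the stated properties. It is injective by (2).

(iii) Note that $\varphi(j)$ is $y\mapsto-y$, and that $\varphi(u)$ is
$y\mapsto y+\iota(u)$ for $u\in U$. Let $g\neq1$ be such that $\varphi(g)$ has
slope~$1$. Since $\varphi$ is injective, $jg$ is an involution and $g$ has a
non-trivial power in common with $js$. So $jg\in\ell$ and $g\in U$. If
$\varphi(g)$ has slope $-1$, then $jg\in U$ by the first case, so $g\in\ell$.

(iv) The first case follows from (iii). If $U\cong\qq$, then $x(\ell)=\qq$, and
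every affine map of slope different from $1$ has a fixed point in $\qq$.

(v) Choose $j,s\in N_0$. Then $U$ contains the normal subgroup $\qq$ of $N_0$.
A subgroup of $\qq$ cannot properly contain a copy of $\qq$, so the two groups
are equal, and $\ell=jU$ is the set of involutions of $N_0$.
\end{proof}

The next lemma contains the `only if' part of Theorem~\ref{t:main}. The argument
about roots in part (i) also appears in \cite{AT,AG}.

\begin{lemma}\label{l:necessary}
(i) Every sharply $2$-transitive group of characteristic~$0$ is admissible.

(ii) A subgroup of an admissible group satisfies $(1)$--$(3)$. If it is closed,
it is admissible.

(iii) The union of a chain of admissible groups is admissible.
\end{lemma}
\begin{proof}
(i) The group acts sharply $2$-transitively on its involutions, and (1) and (2)
are clear. Let $s,t\neq j$ be involutions and $n\neq0$. If $(js)^n=(jt)^n$, then
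the element conjugating the pair $(j,s)$ to $(j,t)$ centralizes $j$ and
$j(js)^n$. It is therefore trivial, and $s=t$. Furthermore, if $g$ conjugates
$(j,j(js)^n)$ to $(j,s)$, then $r=gsg^{-1}$ satisfies $(jr)^n=js$.

Now let $(js)^m=(jt)^n$ with $m,n\neq0$, and choose $r$ as above. Then
$((jr)^m)^n=(jt)^n$, so $jt=(jr)^m$ by the uniqueness just proved. Hence
$js,jt\in\lan jr\ran$, which gives (3). The existence of roots also shows that
$U\cong\qq$ for every line, so (4) holds by Lemma~\ref{l:line}(iv).

(ii) Conditions (1)--(3) clearly pass to subgroups. Let $G$ be closed in an
admissible group $G'$, and let $g\in G\setminus\{1\}$ normalize the line
$\ell=\ell(j,s)$ of $G$. Then $\ell=\ell'\cap G$ for the line $\ell'$ of $G'$
through $j$ and $s$, and $g$ normalizes $\ell'$ by Lemma~\ref{l:line}(i). If $g$
is a product of two elements of $\ell'$, then $jg\in\ell'\cap G=\ell$. Otherwise
$g$ centralizes an element of $\ell'$, which lies in $G$ because $G$ is closed.

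(iii) Conditions (1)--(3) involve at most three elements. For (4), let $g$
normalize $\ell(j,s)$, and intersect this line with a member of the chain which
contains $g,j$ and $s$.
\end{proof}

\begin{remark}\label{r:compare}
Under the hypotheses of \cite[Theorem~1.1]{RT}, our condition (1) is assumed and
(2) follows from \cite[Lemma~2.1]{RT}. The fifth hypothesis there says that
$j\ell(j,s)$ is a group. It is inverted by $j$, hence abelian, and this gives
(3). The remaining hypotheses force $U\cong\zz$ or $U\cong\qq$ for each line, so
(4) holds by Lemma~\ref{l:line}(iv).

The class $\mathcal C$ of \cite{AT}, as formulated in \cite{AG}, also satisfies
(1) and (2). In such a group a pair of involutions either lies in an infinite
dihedral group which is its own commensurator, and then $U\cong\zz$, or it lies
in a copy of $\qq\rtimes\zz/2\zz$. All pairs of the second kind are conjugate, and
the proof of Lemma~\ref{l:necessary}(i) gives $U\cong\qq$ for them. So these
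groups are admissible too.
\end{remark}

\section{Background on groups acting on trees}\label{s:trees}

Let $\Gamma$ act on a tree $T$, preserving an orientation of the edges. We write
$\Gamma_v$ and $\Gamma_e$ for the stabilizers of a vertex $v$ and an edge $e$. We
use the following standard facts from \cite[Chapter~I]{Se}.

Every involution fixes a non-empty subtree. An element $g$ which fixes no vertex
is called \emph{hyperbolic}. It preserves a unique bi-infinite path, its
\emph{axis}, which it shifts by some length $\|g\|>0$. For $n\neq0$ the element
$g^n$ has the same axis, and $\|g^n\|=|n|\,\|g\|$. For distinct involutions $j,s$
let $T_{j,s}$ be the subtree fixed by both. If $T_{j,s}$ is empty, then $js$ is
hyperbolic, and $j$ and $s$ act on its axis as reflections in two distinct
vertices. Finally, if all edge stabilizers are trivial, then $\Gamma$ is the free
product of a free group and of some vertex stabilizers.

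All the extensions we need are covered by the following notion.

\begin{definition}\label{d:tame}
Let $v$ be a vertex and $\ell$ a line of $\Gamma_v$. An edge $e$ incident with
$v$ \emph{meets} $\ell$ if $\Gamma_e$ contains at least two elements of $\ell$.
The action is \emph{tame} if the following conditions hold:
\begin{enumerate}
\item[(T1)] every vertex stabilizer is admissible;
\item[(T2)] if $e$ is incident with $v$, then $\Gamma_e$ is closed in $\Gamma_v$;
\item[(T3)] if $F\leq\Gamma_e$ and no non-trivial element of $F$ centralizes an
involution of $\Gamma_e$, then $F$ embeds into $(\qq,+)$;
\item[(T4)] if an edge $e$ starting at $v$ meets a line $\ell$ of $\Gamma_v$,
then $\ell\subseteq\Gamma_e$, and no other edge incident with $v$ meets $\ell$.
\end{enumerate}
\end{definition}

\begin{prop}\label{p:tame}
If $\Gamma$ acts tamely on a tree, then $\Gamma$ is admissible and every vertex
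stabilizer is closed in $\Gamma$.
\end{prop}

The proof is given in Section~\ref{s:verification}. We record a special case.

\begin{cor}\label{c:amalgam}
Let $A$ and $B$ be admissible groups with a common subgroup $C$ which is closed
in both. Suppose that $C$ is trivial or isomorphic to $\zz$ or
$\zz\times\zz/2\zz$. Then $A\ast_CB$ is admissible, and $A$ and $B$ are closed in
it.
\end{cor}
\begin{proof}
The action on the Bass--Serre tree satisfies (T1) and (T2) by assumption. In (T3)
the group $F$ is trivial or infinite cyclic. Since $C$ has at most one
involution, no edge meets a line, and (T4) is vacuous.
\end{proof}

\section{Construction of $G_1$ in Proposition~\ref{p:main}}\label{s:construction}

Let $G$, $N_0$ and $\ell$ be as in Proposition~\ref{p:main}. By
Lemma~\ref{l:line}(v) the involutions of $N_0$ form a line $\ell_0$. If $\ell$ is
conjugate to $\ell_0$ in $G$, we take $G_1=G$. So assume that it is not.

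Let $N$ be the normalizer of $\ell$. Lemma~\ref{l:line}(ii) provides an embedding
$\psi\colon N\to N_0$, and we define
\[ G_1=\lan G,f\mid fgf^{-1}=\psi(g)\text{ for all }g\in N\ran. \]
Then $f\ell f^{-1}\subseteq N_0$. In view of Proposition~\ref{p:tame},
Proposition~\ref{p:main} follows from the next lemma.

\begin{lemma}\label{l:hnn}
The action of $G_1$ on its Bass--Serre tree is tame.
\end{lemma}
\begin{proof}
The vertices of the tree are the cosets $hG$ and the edges are the cosets $hN$,
for $h\in G_1$. The edge $hN$ starts at $hG$ and ends at $hf^{-1}G$. It suffices
to check the conditions at the vertex $v=G$, where (T1) is clear. The edges
starting at $v$ are the $gN$ with $g\in G$, and their stabilizers are $gNg^{-1}$.
The edges ending at $v$ are the $gfN$ with $g\in G$, and their stabilizers are
$g\psi(N)g^{-1}$.

By (4), every non-trivial element of $N$ is a product of two involutions of $N$
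or centralizes an involution of $N$. This property is invariant under
isomorphism, so it holds in each of the above edge stabilizers $S\leq G$. Suppose
that $h\in S\setminus\{1\}$ centralizes an involution $r\in G$. By
Lemma~\ref{l:translation}, $h$ is not a translation. So it centralizes an
involution of $S$, which equals $r$ by (2). This proves (T2).

Again by (4), a subgroup of $N$ in which no non-trivial element centralizes an
involution of $N$ lies in the group $U$ of Lemma~\ref{l:line}. This proves (T3).

By Lemma~\ref{l:line}(iii) the involutions of $gNg^{-1}$ form the line
$g\ell g^{-1}$, while those of $g\psi(N)g^{-1}$ lie on $g\ell_0g^{-1}$. Suppose
that the edge $gN$ meets a line $\ell'$ of $G$. Then $\ell'=g\ell g^{-1}$ by
Lemma~\ref{l:line}(i), so $\ell'$ lies in the stabilizer of this edge. Since $N$
is the whole normalizer of $\ell$, the line $\ell'$ determines the coset $gN$.
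Since $\ell'$ is not conjugate to $\ell_0$, no edge ending at $v$ meets $\ell'$.
This proves (T4).
\end{proof}

\section{Properties (1)--(4) hold for tame actions}\label{s:verification}

In this section we prove Proposition~\ref{p:tame}. So let $\Gamma$ act tamely on
$T$. A translation of $\Gamma$ is either hyperbolic or a translation of some
vertex stabilizer. Hence $\Gamma$ satisfies (1).

\begin{lemma}\label{l:closed}
Every vertex stabilizer is closed in $\Gamma$.
\end{lemma}
\begin{proof}
Let $g\in\Gamma_v\setminus\{1\}$ centralize an involution $s$, and let $w$ be the
vertex closest to $v$ among those fixed by $s$. Since $g$ preserves the fixed
tree of $s$, it fixes $w$, and hence the path from $v$ to $w$. If $w\neq v$, let
$e$ be the last edge of this path. Then $g\in\Gamma_e$ and $s\in\Gamma_w$, so
$s\in\Gamma_e$ by (T2). This contradicts the choice of $w$.
\end{proof}

We first treat pairs of distinct involutions $j,s$ with a common fixed vertex.
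For a vertex $v$ of $T_{j,s}$ let $\ell_v(j,s)$ be the line of $\Gamma_v$ through
$j$ and $s$. We call $v$ a \emph{sink} for $(j,s)$ if no edge starting at $v$
meets $\ell_v(j,s)$.

\begin{lemma}\label{l:sink}
If $T_{j,s}\neq\emptyset$, then it has diameter at most $2$ and contains exactly
one sink $v(j,s)$.
\end{lemma}
\begin{proof}
Suppose that $T_{j,s}$ is a single vertex $v$. An edge starting at $v$ and
meeting $\ell_v(j,s)$ would be fixed by $j$ and $s$, by (T4). So $v$ is a sink.

Otherwise let $e$ be any edge of $T_{j,s}$, say from $w$ to $v$. It meets
$\ell_w(j,s)$, so $w$ is not a sink, and $w$ is a leaf of $T_{j,s}$ by (T4). It
also meets $\ell_v(j,s)$ and does not start at $v$, so $v$ is a sink by (T4).
Hence all edges of $T_{j,s}$ incident with $v$ end at $v$, and by the same
argument they start at leaves which are not sinks. As $T_{j,s}$ is connected, it
has no further vertices.
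\end{proof}

\begin{lemma}\label{l:elliptic}
Let $T_{j,s}\neq\emptyset$ and $v=v(j,s)$. Then $\ell(j,s)=\ell_v(j,s)$, and the
normalizer of this line in $\Gamma$ is contained in $\Gamma_v$.
\end{lemma}
\begin{proof}
If $k,l\in\ell_v(j,s)$ are distinct, then $v\in T_{k,l}$ and
$\ell_v(k,l)=\ell_v(j,s)$ by Lemma~\ref{l:line}(i). Hence
\begin{equation}\label{e:sink}
v(k,l)=v(j,s)\qquad\text{for all distinct }k,l\in\ell_v(j,s).
\end{equation}
Let $t\in\Gamma$ be an involution with $(js)^m=(jt)^n$, where $m,n\neq0$. Then
$jt$ is not hyperbolic, so $T_{j,t}\neq\emptyset$. Put $k=j(js)^m=j(jt)^n$.
Applying \eqref{e:sink} to $(j,s)$ and to $(j,t)$ we get
$v(j,s)=v(j,k)=v(j,t)$. Thus $t\in\Gamma_v$, which proves the first claim. If $g$
normalizes $\ell(j,s)$, then $gv=v(gjg^{-1},gsg^{-1})=v$ by \eqref{e:sink}.
\end{proof}

We now turn to the remaining pairs.

\begin{lemma}\label{l:hyperbolic}
Let $T_{j,s}=\emptyset$. Then only the identity centralizes both $j$ and $s$, and
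$\lan js,jt\ran$ is cyclic whenever $s\sim_jt$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the axis of $js$, let $E$ be its setwise stabilizer, and let
$F\trianglelefteq E$ be its pointwise stabilizer.

\medskip\noindent
{\bf Claim:} No non-trivial element of $F$ centralizes an involution of $\Gamma$.
\medskip

Suppose that $g\in F\setminus\{1\}$ centralizes an involution $r$. By
Lemma~\ref{l:closed}, $r$ fixes every vertex of $\alpha$, so $r\in F$. By
Lemma~\ref{l:sink} two distinct involutions cannot both fix $\alpha$ pointwise.
So $r$ is the only involution of $F$, and therefore commutes with
$j\in E\setminus F$. This contradicts (1) and proves the claim.

An element which centralizes $j$ and $s$ lies in $E$ and fixes the centres of
both reflections. So it lies in $F$, and it is trivial by the claim.

By the claim and (T3), $F$ embeds into $\qq$. An involution of $E$ therefore
either centralizes or inverts $F$, and by the claim it inverts $F$. It does not
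lie in $F$, so it acts on $\alpha$ as a reflection. Let $M$ be the group
generated by the products of two involutions of $E$. Then $M$ centralizes $F$ and
acts on $\alpha$ by shifts. So $M\cap F$ is a torsion-free central subgroup of
$M$ with infinite cyclic quotient. It follows that $M$ is torsion-free abelian.

If $s\sim_jt$, then $jt$ is hyperbolic with axis $\alpha$. Hence $t\in E$ and
$jt\in M$. Two elements of a torsion-free abelian group with a common non-trivial
power generate a cyclic group, so $\lan js,jt\ran$ is cyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tame}]
We have seen that (1) holds and that vertex stabilizers are closed. Let $j,s$ be
distinct involutions. If $T_{j,s}\neq\emptyset$, then by Lemma~\ref{l:elliptic}
the line $\ell(j,s)$ and its normalizer lie in one admissible group $\Gamma_v$.
The normalizer contains every element centralizing $j$ and $s$. So (2), (3) and
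(4) hold for this pair and its line. If $T_{j,s}=\emptyset$, then (2) and (3)
hold for the pair by Lemma~\ref{l:hyperbolic}.

Thus $\Gamma$ satisfies (1)--(3), and Lemma~\ref{l:line} applies to it. It
remains to check (4) for $\ell(j,s)$ when $js$ is hyperbolic. If an element of
the normalizer has slope $m/n$, then $(js)^n$ and $(js)^m$ are conjugate. Hence
$|n|\,\|js\|=|m|\,\|js\|$, and the slope is $\pm1$. Now (4) follows from
Lemma~\ref{l:line}(iv).
\end{proof}

This also completes the proof of Proposition~\ref{p:main}.

\section{The proofs of Theorems \ref{t:main}, \ref{t:optimal} and
\ref{t:centralizer}}\label{s:proofs}

We write $D(a,b)$ for the infinite dihedral group generated by involutions $a$
and $b$. It is admissible, and $\lan ab\ran$ is closed in it. To obtain simple
groups we need one more extension.

\begin{lemma}\label{l:product}
Let $G$ be admissible and $g\in G\setminus\{1\}$. Then $G$ is a closed subgroup
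of an admissible group, generated by $G$ and four involutions, in which $g$ is a
product of two translations.
\end{lemma}
\begin{proof}
By Corollary~\ref{c:amalgam} the group $G'=G\ast D(a,b)$ is admissible and $G$ is
closed in it. The element $y=bag$ is hyperbolic in the Bass--Serre tree of this
free product. An involution of $G'$ fixes exactly one vertex, which is then fixed
by its centralizer. So no non-trivial power of $y$ centralizes an involution, and
$\lan y\ran$ is closed in $G'$. By Corollary~\ref{c:amalgam} the group
$G'\ast_{y=cd}D(c,d)$ is as required, since $g=(ab)(cd)$ holds in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The conditions are necessary by Lemma~\ref{l:necessary}. Conversely, let $G$ be
admissible, and put $N_0=AGL(1,\qq)$ and $G_0=G\ast N_0$. By
Lemma~\ref{l:necessary}(i) and Corollary~\ref{c:amalgam}, $G_0$ is admissible and
$G$ is closed in it. Its cardinality is $\kappa=\max(|G|,\aleph_0)$.

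Suppose that we have an admissible group $G_i\geq G_0$ of cardinality $\kappa$ in
which $G$ is closed. Enumerate its pairs of distinct involutions and its
non-trivial elements in a sequence of length $\kappa$, and build a chain of
groups over $G_i$ by treating them in turn. For a pair, apply
Proposition~\ref{p:main} to the line through this pair in the current group. For
an element, apply Lemma~\ref{l:product}. At limit stages take unions, which are
admissible by Lemma~\ref{l:necessary}(iii). By induction $G$ is closed in every
member of the chain. Let $G_{i+1}$ be the union of the chain. It is admissible,
has cardinality $\kappa$, and contains $G$ as a closed subgroup.

The same is then true of $\calg=\bigcup_{i<\omega}G_i$. Every pair of distinct
involutions of $\calg$ is conjugate into $N_0$, and $N_0$ is $2$-transitive on
its own involutions. So $\calg$ is $2$-transitive on its involutions, and sharply
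so by (2). Each involution fixes itself, and by (1) the characteristic is~$0$.

Let $K$ be a normal subgroup of $\calg$ and $g\in K\setminus\{1\}$. By (2) some
involution $j$ does not commute with $g$, and $K$ contains the translation
$(gjg^{-1})j$. All translations are conjugate, and they generate $\calg$ by
construction. Hence $K=\calg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:balanced}]
The conditions are necessary by Lemma~\ref{l:necessary}. In (i), all slopes are
$\pm1$ by Lemma~\ref{l:line}(ii). So (4) holds and Theorem~\ref{t:main} applies.

For (ii) we use the following facts about an element $u$ of infinite order in a
hyperbolic group, see \cite{Ol}. If $u^m$ and $u^n$ are conjugate, then
$|m|=|n|$. The elements which centralize or invert some non-trivial power of $u$
form a virtually cyclic group $E(u)$.

By (i) it suffices to deduce (3) from (1) and (2). Let $j\neq s$ be involutions.
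Since $j\in E(js)$ inverts $js$, the group $E(js)$ has a finite normal subgroup
$F$ with infinite dihedral quotient. For $g\in F$ the element $(gjg^{-1})j$ lies
in $F$, so it is trivial by (1). Thus $F$ centralizes $j$, and likewise $s$. By
(2) we get $F=1$, so $E(js)$ is infinite dihedral. It contains every involution
$t$ with $t\sim_js$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
Let $B\leq AGL(1,\qq)$ be generated by
\[ j\colon y\mapsto-y,\qquad u\colon y\mapsto y+1,\qquad
h\colon y\mapsto4y+1. \]
It consists of the maps $y\mapsto\pm4^ky+c$ with $k\in\zz$ and $c\in\zz[1/2]$.
It contains the Baumslag--Solitar group $BS(1,4)$ with index $2$, so it is
finitely presented. The reflection $r\colon y\mapsto-2/3-y$ in the fixed point of
$h$ does not lie in $B$. For $i<k$ put
\[ R_{i,k}=\lan h_i,\dots,h_k\mid[h_l,h_{l+1}]=1\text{ for }i\leq l<k\ran. \]
This group is an iterated amalgam of copies of $\zz^2$, and hence torsion-free.
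Let $m=n+2$ and
\[ G=B\ast_{h=h_0}R_{0,m}\ast_{h_m=ab}D(a,b). \]

Suppose that $G$ lies in a sharply $2$-transitive group $\calg$ of
characteristic~$0$. We have $hjh^{-1}=u^2j$ and $huh^{-1}=u^4$. So $h$ normalizes
the line of $\calg$ through $j$ and $uj$, and has slope $4$ on it. Since $\calg$
is admissible, $h=h_0$ centralizes an involution $s\in\calg$. If $h_l$
centralizes $s$, then it also centralizes $h_{l+1}sh_{l+1}^{-1}$, so $h_{l+1}$
centralizes $s$ by (2). Hence the translation $h_m=ab$ centralizes $s$,
contradicting Lemma~\ref{l:translation}.

For $0<i<m$ we have $G=P_i\ast_{\lan h_i\ran}Q_i$, where
\[ P_i=B\ast_{h=h_0}R_{0,i}\qquad\text{and}\qquad
Q_i=R_{i,m}\ast_{h_m=ab}D(a,b). \]
The group $Q_i$ is admissible by Corollary~\ref{c:amalgam}. Identifying $h$ with
$h_0$, the group $C=\lan h\ran\times\lan r\ran$ is closed in $AGL(1,\qq)$ and in
$R_{0,i}\times\lan r\ran$. So
\[ P_i'=AGL(1,\qq)\ast_C\bigl(R_{0,i}\times\lan r\ran\bigr) \]
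is admissible as well. Since $B\cap C=\lan h\ran=R_{0,i}\cap C$, the normal form
theorem for amalgams shows that $P_i$ embeds into $P_i'$.

Now let $K\leq G$ be generated by $n$ elements. Let $\pi\colon G\to\zz^{n+1}$ be
the homomorphism which is trivial on $B$ and $D(a,b)$ and maps
$h_1,\dots,h_{m-1}$ to a basis. As $\pi(K)$ has rank at most $n$, there is some
$i$ with $0<i<m$ and $\pi(K)\cap\lan\pi(h_i)\ran=0$. Then $K$ intersects every
conjugate of $\lan h_i\ran$ trivially, so it acts with trivial edge stabilizers
on the Bass--Serre tree of $P_i\ast_{\lan h_i\ran}Q_i$. Being finitely generated,
$K$ is therefore the free product of a free group and finitely many subgroups of
conjugates of $P_i$ and $Q_i$. So $K$ embeds into a free product of finitely many
admissible groups. By Corollary~\ref{c:amalgam} and Theorem~\ref{t:main} it
embeds into a sharply $2$-transitive group of characteristic~$0$.

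The last assertion of the theorem follows, since a universal sentence in $n$
variables holds in $G$ as soon as it holds in all $n$-generated subgroups. In
particular, $G$ satisfies (1)--(3) if $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:centralizer}]
By Lemma~\ref{l:translation} the centralizer of a translation contains no
involution. Conversely, let $H$ have no involution, let $\lan z\ran$ be infinite
cyclic, and put
\[ G=(H\times\lan z\ran)\ast_{z=js}D(j,s). \]
This group is admissible by Corollary~\ref{c:amalgam}. By Theorem~\ref{t:main} it
lies in a simple sharply $2$-transitive group of characteristic~$0$, and there
$H$ centralizes the translation $z=js$.

For the second assertion take $H=\lan h\ran$ of order $3$. The involutions $j$,
$hjh^{-1}$ and $h^{-1}jh$ all invert $z$. So the translations $jhjh^{-1}$ and
$jh^{-1}jh$ both commute with $z$. They do not commute with each other, because
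their two products are distinct reduced words in
$G/\lan z\ran=H\ast\lan j\ran$.
\end{proof}

\section{The proof of Theorem \ref{t:explicit}}\label{s:explicit}

The orientation-preserving isometries of a hyperbolic plane act regularly on the
ordered pairs of points at a given non-zero distance. We take an infinitesimal
part of such a plane, and add a group of field automorphisms which acts regularly
on the non-zero distances. Both ingredients are classical. The maps $\mu_a$ below
are the M\"obius additions of the disc, see \cite{U}, and twisting a
multiplication by field automorphisms is Dickson's way of constructing
near-fields.

Let $K=\bigcup_{n\geq1}\cc((\tau^{1/n}))$ be the field of Puiseux series. It is
algebraically closed, of characteristic~$0$ and of cardinality $2^{\aleph_0}$,
and hence isomorphic to $\cc$. Write $z\mapsto\bar z$ for complex conjugation of
the coefficients. Let $X\subset K$ be the set of series in which only positive
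exponents occur, including $0$. Let $P\subset X$ consist of the non-zero series
with real coefficients and positive leading coefficient.

Write $\rho\in P$ as $\rho=c\tau^q(1+\epsilon)$ with $c,q>0$ and $\epsilon\in X$.
For $r\in\qq$ put $\rho^r=c^r\tau^{qr}(1+\epsilon)^r$, using the positive real
number $c^r$ and the binomial series. Every $z\in X\setminus\{0\}$ has a unique
polar decomposition
\begin{equation}\label{e:polar}
z=\omega\rho\qquad\text{with }\omega\in K,\ \omega\bar\omega=1,\ \rho\in P,
\end{equation}
given by $\rho=(z\bar z)^{1/2}$. For $\rho\in P$ define the substitution
\[ \sigma_\rho\Bigl(\sum a_r\tau^r\Bigr)=\sum a_r\rho^r. \]

\begin{lemma}\label{l:substitution}
The set $\Phi=\{\sigma_\rho\colon\rho\in P\}$ is a group of automorphisms of $K$.
Its elements preserve $X$ and commute with $z\mapsto\bar z$.
\end{lemma}
\begin{proof}
Each $\sigma_\rho$ is a field endomorphism which commutes with conjugation and
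maps $X$ into $X$ and $P$ into $P$. Roots in $P$ are unique, so $\sigma_\rho$
respects rational powers of elements of $P$. Hence
$\sigma_\rho\sigma_{\rho'}=\sigma_{\sigma_\rho(\rho')}$, and $\Phi$ is a monoid
with identity $\sigma_\tau$.

For $\rho=c\tau^q(1+\epsilon)$ we have $\sigma_\rho=\sigma_w\sigma_{c\tau^q}$ with
$w=\tau(1+\epsilon)^{1/q}$. The second factor has the inverse
$\sigma_{(\tau/c)^{1/q}}$. Choose $n$ with $\epsilon\in\rr[[\theta]]$, where
$\theta=\tau^{1/n}$. Then $w^{1/n}\in\theta+\theta^2\rr[[\theta]]$ has a
compositional inverse $\eta\in\theta+\theta^2\rr[[\theta]]$, and
$\sigma_{\eta^n}$ is inverse to $\sigma_w$.
\end{proof}

Let $M\leq PGL(2,K)$ be the group of those M\"obius transformations which map $X$
onto $X$ and whose matrices preserve the hermitian form
$z_1\bar z_1-z_2\bar z_2$ up to a scalar. For $a\in X$ the transformation
\[ \mu_a(z)=\frac{z+a}{1+\bar az} \]
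lies in $M$. Indeed, its matrix multiplies the form by $1-a\bar a\neq0$, and both
$\mu_a$ and its inverse $\mu_{-a}$ map $X$ into $X$. An element of $M$ which
fixes $0$ also fixes the orthogonal point $\infty$. So the stabilizer of $0$ in
$M$ consists of the maps $z\mapsto\omega z$ with $\omega\bar\omega=1$. Since
$\mu_a(0)=a$, the elements of $M$ are exactly the maps
$z\mapsto\mu_a(\omega z)$.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
By Lemma~\ref{l:substitution}, $\Phi$ normalizes $M$. So $\calg=M\rtimes\Phi$ is
a subgroup of $P\Gamma L(2,K)\cong P\Gamma L(2,\cc)$. It acts on $X$, and it
consists of the maps
\[ z\longmapsto\frac{\omega\,\sigma_\rho(z)+a}{1+\bar a\,\omega\,\sigma_\rho(z)}
\qquad(a\in X,\ \omega\bar\omega=1,\ \rho\in P). \]
This map takes the pair $(0,\tau)$ to $(a,\mu_a(\omega\rho))$. For distinct
$a,b\in X$ the equation $\omega\rho=\mu_{-a}(b)$ has exactly one solution
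$(\omega,\rho)$, by \eqref{e:polar}. Hence $\calg$ is sharply $2$-transitive on
$X$.

The involution $j\colon z\mapsto-z$ fixes $0$. Therefore all involutions of
$\calg$ are conjugate to $j$ and lie in $M$, and all translations are conjugate.
Since $j\mu_aj=\mu_a^{-1}$, the element $\mu_aj$ is an involution, and $\mu_a$ is
a translation for $a\neq0$. For $n>0$ the series $\mu_\tau^n(0)$ has leading term
$n\tau$. So $\mu_\tau$ has infinite order, and $\calg$ has characteristic~$0$.

As in the proof of Theorem~\ref{t:main}, a non-trivial normal subgroup of $\calg$
contains all translations. It cannot be abelian, because for $i=\sqrt{-1}$ we
have
\[ \mu_\tau\mu_{i\tau}(0)=\frac{(1+i)\tau}{1+i\tau^2}\neq
\frac{(1+i)\tau}{1-i\tau^2}=\mu_{i\tau}\mu_\tau(0).\qedhere \]
\end{proof}

\end{document}
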